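# The non-planar double box, two-fold Mellin-Barnes representations, double sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Mellin-Barnes (MB) representation of the massless on-shell non-planar double box is reduced from four integrations to two. The result is exact in the space-time dimension, and all boundary constants are fixed. Taking residues gives double sums which converge geometrically at every physical point with $t\neq u$. The same construction reduces the planar double box from four integrations to two. Hence every integral with integer indices in either family is a finite combination of MB integrals of dimension at most two.

## 1. Introduction

The MB method turns a Feynman integral into contour integrals over $\Gamma$-functions. Their number, the dimension of the representation, largely decides whether the result can be summed. Blümlein et al. [1] discussed the automatic construction and summation of such representations for non-planar diagrams. Their central example is the massless on-shell non-planar double box. With $d=4-2\epsilon$, unit indices and the measure $d^dk/(i\pi^{d/2})$ per loop, it reads

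$$
B^{NP}=-\Gamma(3+2\epsilon)\int\prod_{j=1}^7dx_j\;\delta\Big(1-\sum_i x_i\Big)\,\frac{U^{1+3\epsilon}}{(F-i0)^{3+2\epsilon}},\tag{1}
$$

$$
\begin{aligned}
U&=(x_1+x_6)(x_2+x_7)+(x_3+x_4+x_5)(x_1+x_2+x_6+x_7),\\
F&=-t\,x_1x_4x_7-u\,x_2x_4x_6-s\,[x_1x_2x_5+x_3x_6x_7+x_3x_5(x_1+x_2+x_6+x_7)] .
\end{aligned}
$$

They recover the four-fold representation of Tausk [2]. For the planar double box they list four integrations [3] as the optimal result. More general construction methods have appeared since [4–6]. To our knowledge, none has lowered these two numbers at finite $\epsilon$.

The closest results that are exact in $\epsilon$ are the following:

- The non-planar family was reduced to master integrals, and their differential equations were derived, in [7].
- The maximal cut of (1) is a Gauss function [8]. Differential operators for both double boxes were derived in [9].
- The non-planar diagram with six lines was expressed through hypergeometric series in [10].
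- Bargieła [11] recently solved Henn's system [12] for the planar double box. His formula for the Euclidean region contains double and triple series. We know of no corresponding result for (1).

We proceed in three steps:

1. derive a second-order equation for (1) with an explicit right-hand side;
2. write the right-hand side as one-fold MB integrals;
3. invert the differential operator with one more MB integration.

The third step is possible because the right-hand side splits into two parts. Their degrees of homogeneity in $t,u$ are exactly the two for which the operator becomes a first-order difference operator in Mellin space.

Several ingredients are standard. Differential equations in Feynman parameter space were used in [13]. Solving a difference equation by a contour integral with a trigonometric kernel is classical [14], and related methods are used for dimensional recurrences [15]. The opposite passage, from MB integrals to differential equations, is studied in [16].

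Throughout, $s+t+u=0$ and $\bar a=1-a$. We put

$$
\tau=-\frac ts,\quad x=\frac tu=\frac{\tau}{\bar\tau},\quad q=\tau\bar\tau,\quad \sigma=1-2\tau,\quad \mu=-1-2\epsilon,\quad \omega=e^{-i\pi\mu}.
$$

Integrals over $v$ and $w$ run upwards along vertical lines and include a factor $1/(2\pi i)$.

Section 2 constructs the representations. The main result is Eqs. (23)–(25). Section 3 gives the sums, the other physical channels and some checks.

## 2. Construction of two-fold Mellin-Barnes integrals

We start with $s>0$, $0<\tau<1$ and $-\frac32<\epsilon<-1$, so that $1<\mu<2$.

### The parameter integral

Use the Cheng-Wu theorem to impose $x_1+x_2+x_6+x_7=1$, and substitute

$$
(x_6,x_1)=\xi(\alpha,\bar\alpha),\quad (x_2,x_7)=\bar\xi(\beta,\bar\beta),\quad (x_3,x_4,x_5)=\xi\bar\xi\,C\,(y,r,z),\quad r=1-y-z .
$$

The $\xi$-integral is a Beta function. With $c=1+C$ and $\langle E\rangle=\int_0^\infty dC\,C^{\mu}c^{\epsilon-\mu}E$, we get

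$$
B^{NP}=-\frac{\Gamma(2-\mu)\Gamma^2(-\epsilon)}{\Gamma(-2\epsilon)}\,s^{\mu-2}J,\qquad
J=\int d\alpha\,d\beta\,dy\,dz\;\big\langle(\varphi-i0)^{\mu-2}\big\rangle .\tag{2}
$$

The domain is $0\le\alpha,\beta\le1$ and $y,z,r\ge0$. The polynomial is

$$
\varphi=\tau r\bar\alpha\bar\beta+\bar\tau r\alpha\beta-\bar\alpha\beta z-\alpha\bar\beta y-Cyz=\eta-cb,\tag{3}
$$

where

$$
b=yz,\qquad \eta=\alpha'\beta'+qr^2,\qquad \alpha'=\alpha-z-\tau r,\qquad \beta'=\beta-y-\tau r .
$$

For the moment we treat $\mu$ and $\epsilon$ in $J$ as independent and put $m=\mu+\epsilon$.

Convergence follows from a contour rotation, as in [17]. In the variables $(X_3,X_4,X_5)=C(y,r,z)$ the integrand is $(1+C)^{\epsilon-\mu}(C\varphi-i0)^{\mu-2}$. Rotate $X_4\to-iX_4$, and let $\hat C$ be the sum of the moduli of the $X_i$. Then

$$
X_3X_5\le|C\varphi|\le\hat C(1+\hat C),\qquad (1+\hat C)/\sqrt2\le|1+C|\le1+\hat C .
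$$

It follows that in the domain

$$
\operatorname{Re}\mu>1,\qquad \operatorname{Re}m<1\tag{4}
$$

the function $J$ is analytic in $\tau,\mu,\epsilon$ and is **bounded on $0<\tau<1$**. The domain (4) contains the values we need.

We derive the differential equation for large $\operatorname{Re}\mu$ and large negative $\operatorname{Re}m$, where all differentiations and integrations by parts below are allowed. It then extends to (4) by analyticity.

### A total derivative

Let $D=q\,\partial_\tau$ and

$$
L=D(D-m\sigma)+\epsilon\mu .\tag{5}
$$

Put $f=(\varphi-i0)^{\mu-2}$ and $g=(\varphi-i0)^{\mu-1}/(\mu-1)$. Define four functions of $(\eta,b)$:

$$
h=\langle g\rangle,\qquad S=\partial_\eta h=\langle f\rangle,\qquad \tilde h=\mu\langle g/C\rangle,\qquad \tilde S=\partial_\eta\tilde h .
$$

With $\vartheta=\eta\partial_\eta$ we have $\vartheta g=(\mu-1)g-c\,\partial_Cg$. Integration by parts in $C$ gives the first of the relations

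$$
(\vartheta-m)h=\tilde h,\qquad \partial_b\tilde h=-(\vartheta+1-\epsilon)S,\qquad \partial_b b\,\partial_b\tilde h=(\vartheta+1-\mu)(\vartheta+1-\epsilon)S .\tag{6}
$$

The second follows from the first and from $\partial_b\tilde h=-\mu S-\tilde S$. The third follows because $S$ is homogeneous of degree $\mu-2$.

Let $D_0$ denote $q\partial_\tau$ at fixed $\alpha',\beta'$, so that $D=D_0-qr(\partial_\alpha+\partial_\beta)$. In these variables $S$ depends on $\tau$ only through $q$. On such functions $D_0=\sigma\theta$ with $\theta=q\partial_q$. Using $\sigma^2=1-4q$, we find

$$
LS=\big[(\theta-\epsilon)(\theta-\mu)-2q(2\theta+1)(\theta-m)\big]S-qr(\partial_\alpha+\partial_\beta)\big(D_0+D+(1-m)\sigma\big)S .\tag{7}
$$

Any function $E(\eta,b)$ satisfies $\theta\,\partial_\eta E=(\vartheta+1)\partial_\eta E-\partial_\alpha\partial_\beta E$. Together with (6), this turns the first term of (7) into

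$$
\partial_b b\,\partial_b\tilde h-2q(2\theta+1)\tilde S-\partial_\alpha\partial_\beta Z,\qquad Z=\tilde h+\sigma^2qr^2S-2qh .
$$

The first two terms here equal $\nabla_yV_y+\nabla_zV_z$, where

$$
V_y=\tfrac12y\,\partial_b\tilde h+qr\tilde S,\qquad V_z=\tfrac12z\,\partial_b\tilde h+qr\tilde S .
$$

The derivatives $\nabla$ are taken at fixed $\alpha',\beta'$:

$$
\nabla_y=\partial_y-\tau\partial_\alpha+\bar\tau\partial_\beta,\qquad \nabla_z=\partial_z+\bar\tau\partial_\alpha-\tau\partial_\beta .
$$

Collecting terms and using $(\vartheta-\theta)S=\beta'\partial_\beta S$, we obtain

$$
LS=\partial_\alpha V_\alpha+\partial_\beta V_\beta+\partial_yV_y+\partial_zV_z-\partial_\alpha\partial_\beta Z,\tag{8}
$$

$$
V_\alpha=\tfrac12(z+\tau r-\tau)\,\partial_b\tilde h+qr\,(\sigma\beta'\partial_\beta-D)S .
$$

The component $V_\beta$ is the image of $V_\alpha$ under $(\alpha,y)\leftrightarrow(\beta,z)$.

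### The boundary terms

We now integrate (8). The faces $\alpha=0$ and $\beta=0$ contribute equally. By the symmetry $(\alpha,\beta,\tau)\to(\bar\beta,\bar\alpha,\bar\tau)$, the faces $\alpha=1$ and $\beta=1$ give the same result with $\tau\leftrightarrow\bar\tau$. We call this the mirror term.

On $\alpha=0$ we have $\varphi=\tau r\bar\beta-z(\beta+Cy)$. Direct differentiation shows that

$$
\begin{aligned}
(z+\tau r)f&=-\partial_\beta g,\\
2Cqrf&=\tau cf+(\bar\tau\partial_y+\tau\partial_z-\sigma C\partial_\beta)g,\\
(D-\mu)(\tau f)&=\tau\,[\partial_\beta(\tau\bar\beta f)-\partial_z(zf)] .
\end{aligned}
$$

Since $\partial_b\tilde h=-\mu\langle cf/C\rangle$, the flux through this face is again a total derivative:

$$
-2V_\alpha=\Big\langle\frac{\tau c}{C}\big[\partial_\beta(\tau\bar\beta f)-\partial_z(zf)\big]+\frac1C D(\bar\tau\partial_y+\tau\partial_z)g-\partial_\beta\Big[D(\sigma g)+2\sigma qr\beta'f+\frac{\mu c}{C}g\Big]\Big\rangle .\tag{9}
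$$

We will use the constant

$$
k=\frac{\langle1/C\rangle}{\mu-1}=\frac{\Gamma(\mu-1)\Gamma(-\epsilon)}{\Gamma(\mu-\epsilon)}
$$

and the three integrals

$$
\begin{aligned}
A(\tau)&=\int dy\,dz\,\big\langle(\tau r-Cyz-i0)^{\mu-2}\big\rangle,\\
N(\tau)&=\int_0^1dr\,d\beta\;r\,(\tau r\bar\beta-\bar r\beta-i0)^{\mu-2},\\
M(\tau)&=\int_0^1d\alpha\,d\beta\,(\tau\bar\alpha\bar\beta+\bar\tau\alpha\beta)^{\mu-2}.
\end{aligned}
$$

The boundary of (9) and the corner terms from $Z$ give four contributions. The mirror term must be added to each.

**(a)** At $\alpha=\beta=0$ we have $\varphi=\tau r-Cyz$, and the integrand is

$$
\big\langle\mu g-\tau^2cf/C+\sigma qr(z-y)f\big\rangle .
$$

The last term is antisymmetric in $y,z$ and drops out. The others satisfy

$$
\mu g-\tau^2cf/C=qf+\tfrac12\partial_y\big[(y+\tau/C)g\big]+\tfrac12\partial_z\big[(z+\tau/C)g\big].
$$

The contribution is therefore $qA(\tau)-k\tau^\mu/\mu+\int dy\,\langle(\frac12+\tau/C)g\rangle_{r=0}$.

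**(b)** At $\alpha=0$, $\beta=1$ we have $\varphi=-z(1+Cy)$, and the integrand is $\langle-\mu g-\sigma qr(2z+r)f\rangle$. The second term cancels against its mirror term. The first integrates to $-\int dy\,\langle zg\rangle_{r=0}$.

**(c)** At $\alpha=r=0$ the integrand is $-\tau\langle czf/C\rangle=\tau\,\partial_\beta\langle cg/C\rangle$.

**(d)** At $\alpha=y=0$ the integrand is $-\langle1/C\rangle D(\bar\tau g)$, and $D(\bar\tau g)=q\,[rf-\partial_r(rg)]$. The derivative term contributes $kq\tau^{\mu-1}/\mu$. This cancels the contribution of $\alpha=z=0$, and $-(\mu-1)kqN(\tau)$ remains.

The terms at $r=0$ in (a)–(c) and their mirror terms add up to

$$
\int_0^1dz\,\big\langle(c/C-2z)\,g\big\rangle_{\varphi=-z(c-Cz)}=-\omega k/\mu ,
$$

because $d\varphi/dz=-C(c/C-2z)$.

It remains to treat the fluxes $V_y$ and $V_z$.

**(e)** The faces $y=0$ and $z=0$ together give $-2\mu q\langle1/C\rangle\int rf$, taken at $y=0$. There $rf$ is homogeneous of degree $2\mu-3$ in $(\alpha',\beta',r)$. Euler's relation reduces the integral to the faces $\alpha=0$, $\beta=1$ and $r=1$:

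$$
2\mu\int rf=N(\tau)+N(\bar\tau)+M(\tau).
$$

**(f)** The face $r=0$ gives a constant $-\omega kK$, where

$$
K=\frac{\mu}{2k}\int_0^1d\alpha\,d\beta\,dy\;\Big\langle\frac cC\,(cyz-\alpha'\beta')^{\mu-2}\Big\rangle_{z=\bar y}.\tag{10}
$$

Both $A$ and $N$ reduce to single integrals. In $A$, use the variables $X_i$, put $X_3=\rho/\bar\rho$, and integrate over $X_4+X_5$ and $X_4/(X_4+X_5)$. In $N$, put $r=\bar\rho$ and integrate over $\beta$. This gives $qA-2(\mu-1)kqN=kT$, with

$$
T(\tau)=q\int_0^1d\rho\;\big(\bar\rho^{\,-1-\epsilon}-2\bar\rho^{\,\mu}\big)\,\frac{\tau^{\mu-1}+\omega\,(\rho/\bar\rho)^{\mu-1}}{\tau+\bar\tau\rho}.\tag{11}
$$

Summing (a)–(f), we arrive at

$$
\frac1k\,LJ=T(\tau)+T(\bar\tau)-(\mu-1)\,qM(\tau)-\frac{\tau^\mu+\bar\tau^\mu+\omega}{\mu}-\omega K .\tag{12}
$$

All integrals on the right converge in (4), so (12) holds there. From now on $\mu=-1-2\epsilon$ again.

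### The right-hand side as one-fold integrals

In the two parts of (11) we insert

$$
\frac1{x+\rho}=\int dv\,\Gamma(-v)\Gamma(1+v)\,x^v\rho^{-1-v},\qquad
\frac{q}{\tau+\bar\tau\rho}=\int dw\,\Gamma(w)\Gamma(1-w)\,x^w\,\frac{\rho^{-w}-1}{\bar\rho},
$$

valid for $-1<\operatorname{Re}v<0$ and $-1<\operatorname{Re}w<1$. In $M$ we separate the two terms by the basic MB formula. All parameter integrals are then Beta functions. Define

$$
a_\mu(w)=\Gamma^2(\mu-w)\Gamma(1-\mu+w)\left[\frac{\Gamma(-\epsilon)}{\Gamma(\mu-\epsilon-w)}-\frac{2\Gamma(1+\mu)}{\Gamma(1+2\mu-w)}\right],\tag{13}
$$

$$
a_0(w)=\frac{\Gamma(1+\epsilon)\Gamma(\mu-w)}{\Gamma(-\epsilon-w)}-\frac2{\mu-w},\tag{14}
$$

$$
R_\mu(w)=a_\mu(w)+a_\mu(\mu-w)+\frac{\Gamma^2(w)\Gamma(1-w)\Gamma^2(\mu-w)\Gamma(1-\mu+w)}{\Gamma^2(\mu)\Gamma(1-\mu)},\tag{15}
$$

$$
R_0(w)=\Gamma(w)\Gamma(1-w)\,[a_0(w)-a_0(-w)] .\tag{16}
$$

In (16), the subtraction term $a_0(0)$ has cancelled between $T(\tau)$ and $T(\bar\tau)$. With $\operatorname{Re}w=\mu/2$, Eq. (12) becomes

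$$
\frac1kLJ=\bar\tau^{\mu}\left[\int dw\,R_\mu(w)x^w-\frac{1+x^\mu}{\mu}\right]+\omega\left[\int dw\,R_0(w)x^w-K-\frac1\mu\right].\tag{17}
$$

To evaluate (10), cut the square along $\alpha'=0$ and $\beta'=0$. On the four rectangles $\alpha'\beta'$ equals $yza$, $yza$, $-y^2a$ and $-z^2a$, with $0<a<1$. The measure on each is its area times $-\ln a\,da$.

In the first two rectangles apply the MB formula to $C+\bar a$. In the third apply it to $cyz+y^2a$; the fourth equals the third. Use $-\int_0^1\bar a^{\,v}\ln a\,da=S_1(1+v)/(1+v)$, where $S_1(v)=\psi(1+v)+\gamma_E$ is the harmonic sum. For $\mu-2<\operatorname{Re}v<0$ this gives

$$
\begin{aligned}
K={}&\frac{\Gamma(\mu-\epsilon)}{\Gamma(-\mu)\Gamma(2\mu)\Gamma(-\epsilon)}\int dv\,\frac{\Gamma(-v)\Gamma(2-\mu+v)\Gamma(2+\epsilon+v)}{1+v}\\
&\times\left[\frac{\Gamma(\mu)\Gamma(2\mu-2-v)}{\Gamma(\mu-1-\epsilon)}\,S_1(1+v)+\frac{\Gamma(1+\mu+v)\Gamma(\mu-1-v)}{(1+v)\Gamma(1-\epsilon+v)}\right].
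\end{aligned}\tag{18}
$$

### Inverting the operator

Let $P,Q$ be polynomials and $\theta_x=x\partial_x$. Suppose that

$$
P(v)H(v)=G(v),\qquad Q(v)H(v)=G(v+1).
$$

Assume that $G$ is holomorphic and polynomially bounded in the strip $v_0\le\operatorname{Re}v\le v_0+1$, and that $H$ has no pole on $\operatorname{Re}v=v_0$. For $v_0<\operatorname{Re}w<v_0+1$, $G(w)\ne0$ and $|\arg x|<\pi$, put

$$
\Phi(w)=\int_{\operatorname{Re}v=v_0}dv\;\Gamma(w-v)\Gamma(1-w+v)\,\frac{H(v)}{G(w)}\,x^v .\tag{19}
$$

Then

$$
[P(\theta_x)+xQ(\theta_x)]\,\Phi(w)=x^w .\tag{20}
$$

To prove this, note that the kernel is $\pi/\sin\pi(w-v)$, which changes sign under $v\to v+1$. The left side of (20) is therefore the difference of the integrals of

$$
\frac{\pi}{\sin\pi(w-v)}\,\frac{G(v)}{G(w)}\,x^v
$$

along $\operatorname{Re}v=v_0$ and $\operatorname{Re}v=v_0+1$. The only pole between the two lines is $v=w$, and it contributes $x^w$.

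Now let $p(v)=(v-\epsilon)(v-\mu)$. From (5),

$$
L\,\tau^v\bar\tau^{\,n-1-v}=\tau^v\bar\tau^{\,n-1-v}\big[p(v)\,\bar\tau+p(n-1-v)\,\tau-n(n-\mu)\,q\big].
$$

The last term vanishes precisely for $n=0$ and $n=\mu$. For these two values,

$$
L\,\big(\bar\tau^{\,n-1}\Phi\big)=\bar\tau^{\,n}\,\big[p(\theta_x)+x\,p(n-1-\theta_x)\big]\Phi .\tag{21}
$$

The factors $\bar\tau^{\,n}$ are the two prefactors in (17). The conditions for (20) are met by

$$
H_n(v)=-\frac{\Gamma(\mu-v)\Gamma(\mu+1-n+v)}{\Gamma(1-\epsilon+v)\Gamma(n-\epsilon-v)},\qquad
G_n(v)=\frac{\Gamma(\mu+1-v)\Gamma(\mu+1-n+v)}{\Gamma(v-\epsilon)\Gamma(n-\epsilon-v)},\tag{22}
$$

for $n-\mu-1<v_0<\mu$. Let $\Phi_n(w)$ be the one-fold integral (19) built from these functions.

### The non-planar representation

**Theorem.** For $s>0$, $t<0$, $u<0$ and $-\frac32<\epsilon<-1$,

$$
\boxed{\;B^{NP}=c_\epsilon\,s^{-3-2\epsilon}\Big[\bar\tau^{\,\mu-1}I_\mu(x)+\omega\,\bar\tau^{-1}I_0(x)\Big],\qquad c_\epsilon=-\frac{\Gamma(1+2\epsilon)\Gamma^3(-\epsilon)}{\Gamma(-1-3\epsilon)}\;}\tag{23}
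$$

with

$$
I_\mu(x)=\int dw\,R_\mu(w)\,\Phi_\mu(w)-\frac{\Phi_\mu(0)+\Phi_\mu(\mu)}{\mu},\tag{24}
$$

$$
I_0(x)=\int dw\,R_0(w)\,\Phi_0(w)-\Big(K+\frac1\mu\Big)\Phi_0(0).\tag{25}
$$

In the double integrals the contours are $\operatorname{Re}w=\mu/2$ and $\operatorname{Re}v=0$. In the terms with fixed $w$ the contour is $\operatorname{Re}v=w-\frac12$. All integrals converge exponentially for $|\arg x|<\pi$.

*Proof.* By Stirling's formula, $H_n$ and $1/G_n$ grow at most like powers on vertical lines. Up to powers, the double integrands are therefore bounded by

$$
\exp\big(-\pi|\operatorname{Im}w|-\pi|\operatorname{Im}(w-v)|+|\arg x|\,|\operatorname{Im}v|\big).
$$

This proves convergence and allows differentiation under the integrals. By (20) and (21), the bracket in (23) satisfies the same equation (17) as $J/k$.

Each term in the bracket is $O(\tau^{v_0}\bar\tau^{\,n-1-v_0})$, which is $O(1/q)$ for the stated contours. Since $J$ is bounded, the difference $\Delta$ between the bracket and $J/k$ satisfies

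$$
L\Delta=0,\qquad \Delta=O(1/q).
$$

The exponents of $L$ at both $\tau=0$ and $\tau=1$ are $\epsilon<-1$ and $\mu>0$. The bound excludes the exponent $\epsilon$, so $\Delta$ vanishes at both ends.

The term of $L$ without derivatives is $\epsilon\mu-2(1+\epsilon)q<-1+\frac14<0$. Hence the real and imaginary parts of $\Delta$ have no positive maximum and no negative minimum, and $\Delta=0$.

Finally, $k$ times the $\Gamma$-function prefactor in (2) equals $c_\epsilon$. ∎

Counting the product $K\Phi_0(0)$ as two integrations, no term has more than two. The exponential decay does not depend on $\epsilon$. The result therefore extends to all $\epsilon$ by deforming the contours or collecting residues in the usual way [2, 18], and this never raises the dimension.

### The planar representation

For the planar double box $B^P$, with propagators $1/(-k^2)$, the differential equation is known. Put $\zeta=t/s$ and $\Gamma_j=\Gamma(1+j\epsilon)$. Measure all master integrals in units of $\Gamma_{-1}^3\Gamma_2/\Gamma_{-3}$. Eq. (8) of [11] states that $f_7=\epsilon^4(-s)^{3+2\epsilon}\zeta B^P$ satisfies

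$$
\big[(\theta_\zeta+2\epsilon)(\theta_\zeta-1-\epsilon)+\zeta\theta_\zeta^2\big]f_7=\epsilon(1+3\epsilon)(3f_1+3f_2-4f_5-12f_6)-4\epsilon^2\zeta f_4 .\tag{26}
$$

Here $f_1=\zeta^{-2\epsilon}$, $f_2=1$ and $f_4=-\Gamma_1^2\Gamma_{-1}\Gamma_{-3}/(\Gamma_2\Gamma_{-2}^2)$. The boundary condition is that $f_7$ is regular at $\zeta=e^{\pm i\pi}$ [11, 12].

The integral $f_5$ is the box with a bubble insertion, which is a one-loop box with one index $1+\epsilon$. The integral $f_6$ is the diagonal box,

$$
f_6=\epsilon^2(1+\zeta)\int_0^1 d\alpha\,d\beta\,(\alpha\beta+\zeta\bar\alpha\bar\beta)^{-1-2\epsilon}.
$$

Each needs one MB integration. For $-\frac12<\epsilon<0$ and $\operatorname{Re}w=-\frac32\epsilon$,

$$
f_5=-3\int dw\,W(w)\frac{\Gamma(\epsilon+w)}{\Gamma_{-1}}\zeta^w,\qquad f_6=\frac{f_1+f_2}4+2\int dw\,W(w)\frac{\Gamma(w)}{\Gamma_{-2}}\zeta^w,
$$

$$
W(w)=\frac{\epsilon^3}{\Gamma_2\Gamma_{-2}}\,\Gamma(w)\Gamma(1-w)\Gamma(1+2\epsilon+w)\Gamma^2(-2\epsilon-w).
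$$

The term $(f_1+f_2)/4$ consists of the residues picked up when the two parts of $1+\zeta$ are moved to this common contour.

Let $\Phi_P$ be the integral (19) with $x$ replaced by $\zeta$, with $v_0=-\epsilon$, and with

$$
H(v)=\Gamma^2(v)\Gamma(-2\epsilon-v)\Gamma(1+\epsilon-v),\qquad G(v)=\Gamma^2(v)\Gamma(1-2\epsilon-v)\Gamma(2+\epsilon-v).
$$

Then

$$
f_7=12\epsilon(1+3\epsilon)\int dw\,W(w)\left[\frac{\Gamma(\epsilon+w)}{\Gamma_{-1}}-\frac{2\Gamma(w)}{\Gamma_{-2}}\right]\Phi_P(w)-4\epsilon^2f_4\,\Phi_P(1).\tag{27}
$$

To prove this, observe that the right side solves (26) by (20). By Stirling's formula it converges for $|\arg\zeta|<3\pi$, so it is regular at $\zeta=e^{\pm i\pi}$.

The difference of the two sides is thus a homogeneous solution which is regular at both points. The exponents at $\zeta=0,-1,\infty$ are $\{-2\epsilon,1+\epsilon\}$, $\{0,\epsilon\}$ and $\{0,0\}$. The solution regular at $-1$ is unique up to a factor, so a nonzero difference would span a line invariant under monodromy. But no sum of one exponent from each pair is an integer, so this Gauss equation is irreducible. The difference therefore vanishes.

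### Other integer indices

By [7], every integral of the non-planar family with integer indices, including numerators, is a combination with rational coefficients of the following:

- $B^{NP}$ and $\partial_tB^{NP}$, which are two-fold by (23);
- the crossed triangle, which is two-fold because $F$ has three terms at $x_4=0$ under the Cheng-Wu condition;
- diagonal boxes and boxes with a bubble insertion, which are one-fold;
- products of $\Gamma$-functions.

In the planar family, the second seven-line master integral is a combination of $f_7$, its derivative and simpler integrals (Eq. (9) of [11]). We thus obtain the following dimensions.

| Massless on-shell family, integer indices, exact in $\epsilon$ | Refs. [1–3] | This work |
|---|---|---|
| Non-planar double box | 4 | 2 |
| Planar double box | 4 | 2 |

## 3. Summation of residues

Let $|x|<1$ and close the $v$-contour of $\Phi_n$ to the right. The poles are at $v=w+l$ and $v=\mu+l$, with $l\ge0$. Using $H_n(v)/H_n(v-1)=p(n-v)/p(v)$, we get

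$$
\Phi_n(w)=\chi_n(w)-\frac{\pi}{\sin\pi(w-\mu)}\,\frac{G_n(\mu)}{G_n(w)}\,Y_n,\tag{28}
$$

where

$$
\chi_n(w)=x^w\sum_{l=0}^\infty\frac{(w+1-n+\epsilon)_l\,(w+1-n+\mu)_l}{(w-\epsilon)_{l+1}\,(w-\mu)_{l+1}}\,(-x)^l,
$$

$$
Y_n=\frac{x^\mu}{\mu-\epsilon}\;{}_2F_1(\mu+1-n+\epsilon,\;2\mu+1-n;\;\mu+1-\epsilon;\;-x).
$$

At $w=\mu$ the poles of the two terms in (28) cancel, and the limit is understood.

To the right of $\operatorname{Re}w=\mu/2$, the product $R_n\chi_n$ has poles only at $w=1+j$ and $w=\mu+j$, with $j\ge0$. Away from them, $R_n$ is bounded by a power of $|w|$ times $e^{-\pi|\operatorname{Im}w|}$. The coefficients in $\chi_n$ are bounded by powers of $|w|$ and $l+1$. The $w$-contour can therefore be closed as well:

$$
\begin{aligned}
\int dw\,R_n\Phi_n={}&-\sum_{j=0}^\infty\Big(\operatorname*{Res}_{w=1+j}+\operatorname*{Res}_{w=\mu+j}\Big)R_n(w)\chi_n(w)\\
&-Y_n\int dw\,\frac{\pi\,G_n(\mu)\,R_n(w)}{G_n(w)\,\sin\pi(w-\mu)} .
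\end{aligned}\tag{29}
$$

The last integral is a one-fold constant, independent of $x$. The poles in the first line are at most double. That line is therefore a double sum over $j$ and $l$ of hypergeometric terms, with at most one factor $\psi$ or $\ln x$ in each term.

The terms are bounded by a polynomial in $j,l$ times $|x|^{j+l}$. The sums thus converge geometrically for $0<|x|<1$, whatever the phase of $x$. They also converge locally uniformly in $\epsilon$ away from the poles of their terms, so (29) extends to generic $\epsilon$.

### The other channels

Return to (1) with $s>0$. For $\operatorname{Im}\tau<0$, rotate $x_4$ by $e^{-i\gamma}$ with $\arg\bar\tau<\gamma<\pi+\arg\tau$. Near the negative $\tau$-axis, take $\gamma$ small and also rotate $x_1$ and $x_7$ by $e^{i\gamma}$.

In both cases the terms of $F$ lie in a sector of opening less than $\pi$, and so do the terms of $U$. The rotated integral is then dominated by the Euclidean one. It is analytic in independent $s,t,u$ near the point considered, and at real points it agrees with the $i0$ prescription.

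For $s,t>0>u$, the integral is therefore given by (23) at $\arg x=-\pi$. Reversing the signs of all invariants replaces $B^{NP}$ by $\omega$ times its complex conjugate, for real $\epsilon$. In the physical region $u>0>s,t$ this gives

$$
B^{NP}=c_\epsilon\,(-s)^{-3-2\epsilon}\Big[\omega\,\bar\tau^{\,\mu-1}I_\mu(x)+\bar\tau^{-1}I_0(x)\Big],\qquad x=e^{i\pi}\,|t/u| .\tag{30}
$$

Here $|x|<1$ throughout the region. Together with the symmetry $t\leftrightarrow u$, the sums (29) cover all physical points with $t\ne u$. At $t=u$ one uses the integrals (24) and (25).

### Checks

At $\mu=2$, with $\epsilon$ independent, all integrals in (12) are elementary. Both sides equal $-2[\epsilon+(2+\epsilon)q]/(1+\epsilon)$.

A check near four dimensions comes from the limit $\tau\to0$. The double poles of $R_\mu$ at $w=\mu$ cancel, and the coefficient of $\tau^\mu$ in (17) is $\psi(-2\epsilon)-\psi(-\epsilon)+i\pi$. Near $\tau=0$ the operator $L$ reduces to $p(\tau\partial_\tau)$. The coefficient of $\tau^{-1-2\epsilon}\ln\tau$ in $s^{3+2\epsilon}B^{NP}$ is therefore exactly

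$$
\frac{3\,\Gamma(1+2\epsilon)\Gamma^3(1-\epsilon)}{\epsilon^2\,\Gamma(1-3\epsilon)}\big[\psi(-\epsilon)-\psi(-2\epsilon)-i\pi\big].
$$

Its expansion is

$$
\Gamma^2(1+\epsilon)\left[\frac3{2\epsilon^3}-\frac{3i\pi}{\epsilon^2}+i\pi^3-6\zeta(3)+O(\epsilon)\right].
$$

This agrees through the finite part with the limit $t\to0$ of Eqs. (22) and (23) of [2].

## 4. Summary

The massless on-shell non-planar double box has the two-fold MB representation (23)–(25), exact in $\epsilon$, in place of the four-fold one of [1, 2]. Its residues give double sums which converge in all three physical channels, apart from the point $t=u$. The planar double box has the two-fold representation (27). The bound of two extends to all integrals with integer indices in both families.

The construction uses integer indices and the relation $s+t+u=0$, whereas the four-fold non-planar formula needs neither. It therefore cannot be inserted directly into the three-loop hybrid method of [1], which requires complex indices. The massive cases of [1] are not treated here, and we have not proved that two integrations are the minimum.
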